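# Differential evolution MCMC with an archive attains the Monte Carlo rate under polynomial tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study DE-MC$_Z$, the adaptive Metropolis sampler whose increments are scaled differences of its own past states, for targets on $\mathbb R^d$ with tails of order $|x|^{-d-\nu}$. For every $d\ge1$ and every $\nu>0$, the algorithm converges in total variation and estimates the mean of each bounded function with almost sure error $O(n^{-1/2+\varepsilon})$. The exponent does not depend on $\nu$, although the algorithm does not know $\nu$. For $\nu>2$ we also prove a central limit theorem, with the variance of the ideal sampler whose archive consists of exact draws. The results cover all multivariate Student distributions and all initial archives, and use no projection, truncation or stability assumption. The main step is a stability estimate that charges the outward motion of the chains to the occupation counts of the archive.

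## 1 Introduction

A basic task in Bayesian computation is to evaluate $\pi(g)=\int g\,d\pi$ when the density $\pi$ is known up to a constant. The random walk Metropolis algorithm proposes $x+v$ from the current state $x$ and accepts with probability $\min\{1,\pi(x+v)/\pi(x)\}$. Its efficiency depends on the law of $v$. The DE-MC$_Z$ sampler of ter Braak and Vrugt (2008) learns this law by taking
$$v=\gamma(z-z')+e,\tag{1.1}$$
where $z,z'$ are drawn from an archive of past states and $e$ is a small noise. The same device underlies DREAM$_{(ZS)}$ (Laloy and Vrugt, 2012).

The usual justification is that the adaptation diminishes as the archive grows. This suffices when the kernels are simultaneously uniformly ergodic (Roberts and Rosenthal, 2007). However, a random walk Metropolis kernel on all of $\mathbb R^d$ is never uniformly ergodic (Mengersen and Tweedie, 1996). Under polynomial tails there is also a feedback to control: each distant state enters the archive and makes longer jumps possible. We address the following question.

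> Does DE-MC$_Z$ converge when the target has polynomial tails, and at what rate?

### 1.1 The algorithm

Fix the number of chains $N\ge1$, a thinning period $K\ge1$, initial states $X_0^1,\dots,X_0^N$, and an initial archive $Z_0$ of at least three points. Points are counted with multiplicity. At time $t$:

1. Each chain independently draws a uniform ordered pair $(z,z')$ of distinct entries of $Z_t$, a multiplier $\gamma$, and a noise $e$.
2. It makes a Metropolis step from $X_t^i$ to $X_{t+1}^i$ with the increment (1.1).
3. If $K$ divides $t+1$, the $N$ new states are appended to the archive. Otherwise $Z_{t+1}=Z_t$.

### 1.2 Motivating Application

The benchmark highlighted by ter Braak and Vrugt (2008) is a Student distribution with three degrees of freedom in 25 to 50 dimensions. They report large gains there over the best Gaussian random walk. Student laws also arise as marginal posteriors in linear models with unknown variance.

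Such targets are hard for fixed kernels. With increments of finite variance, the polynomial order of convergence in total variation is $\nu/2$, which degenerates as $\nu\downarrow0$. Heavy-tailed increments help, but their tails must be chosen relative to $\nu$ (Jarner and Roberts, 2007).

### 1.3 Our Contributions

**Informal Statement.** *For smooth targets with tails $|x|^{-d-\nu}$, DE-MC$_Z$ is ergodic and has error $O(n^{-1/2+\varepsilon})$ on bounded functions, for all $\nu>0$. For $\nu>2$ it is asymptotically normal.*

The kernel can be treated as fixed for about $\sqrt n$ steps. A visit to the edge of the explored region can last equally long, so adaptation is not a small perturbation there. The proof has three main ingredients.

- A bound on $\mathbb E|X_t|^s$, for small $s$, that holds only after summing over time. Where the chain moves quickly, reversibility pushes it inward. Where it moves slowly, repeated states in the archive produce long inward jumps (Appendix C).
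- A Hardy-type inequality whose weights are the occupation counts of the archive. It controls regeneration times without prior knowledge of those counts (Lemmas A.4 and B.3).
- An induction showing that the archive fills the tails out to radius almost $n^{1/(2\nu)}$, which leaves mass about $n^{-1/2}$ (Lemma B.4).

### 1.4 Prior works on adaptive MCMC

Andrieu and Moulines (2006), Saksman and Vihola (2010), and Fort, Moulines and Priouret (2011) use geometric drift conditions with controlled dependence on the parameter. Atchadé and Fort (2010) allow subgeometric kernels under a drift condition common to all parameters. Craiu et al. (2015) use bounded jumps and a fixed kernel outside a compact set. Chotard (2026) assumes that the states and parameters are bounded in probability. For DE-MC$_Z$, obtaining such control is the main difficulty. We know of no earlier law of large numbers for it under polynomial tails.

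Several of our tools are standard. Comparison with a frozen kernel over a short window appears in Roberts and Rosenthal (2007) and, for stochastic gradient descent with state-dependent data, in Roy and Balasubramanian (2023). We also use the splitting of Nummelin (1978), the positivity argument of Baxendale (2005), a Feynman–Kac bound in the style of Wu (2000), and weak Poincaré inequalities (Röckner and Wang, 2001).

## 2 Main Results

Write $\langle x\rangle=\max(1,|x|)$ and $\pi=e^{-U}$.

**Assumption 2.1.** $U\in C^2(\mathbb R^d)$, and for some $\nu>0$ and $C_0<\infty$,
$$|U(x)-(d+\nu)\log\langle x\rangle|\le C_0,\qquad |\nabla U(x)|\le \frac{C_0}{\langle x\rangle},\qquad \|\nabla^2U(x)\|\le \frac{C_0}{\langle x\rangle^{2}}.$$

**Assumption 2.2.** The noise is $N(0,\sigma^2I)$ with $\sigma>0$. The multiplier $\gamma$ takes finitely many positive values, and $\mathbb P(\gamma=1)>0$.

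**Remark 1.** Assumption 2.1 holds for all nondegenerate multivariate Student distributions, including the Cauchy, and for their finite mixtures. Assumption 2.2 includes the customary choice $\gamma=2.38/\sqrt{2d}$, replaced by $\gamma=1$ in a tenth of the updates.

**Theorem 2.1 (All tail indices).** *Under Assumptions 2.1 and 2.2, the following hold for every initial condition and every chain $i$.*

*(i) For every bounded measurable $g$ and every $\varepsilon>0$, almost surely*
$$\frac1n\sum_{t=1}^ng(X_t^i)-\pi(g)=O(n^{-1/2+\varepsilon}).$$

*(ii) The law of $X_n^i$ converges to $\pi$ in total variation.*

*(iii) For every Borel set $D$, the fraction of $Z_n$ in $D$ converges almost surely to $\pi(D)$.*

Let $P_\infty$ be the Metropolis kernel with increment (1.1) when $z,z'$ are independent draws from $\pi$.

**Theorem 2.2 (Tail index above two).** *Suppose also that $\nu>2$. For every bounded measurable $g$ and every chain $i$,*
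$$n^{-1/2}\sum_{t=1}^n\big(g(X_t^i)-\pi(g)\big)\Rightarrow N(0,\sigma_\infty^2(g)),$$
*where $\sigma_\infty^2(g)<\infty$ is the variance in the central limit theorem for the fixed kernel $P_\infty$.*

**Remark 2.** Both theorems apply to the Student benchmark of Section 1.2. For that target, adaptation costs nothing in the asymptotic variance of bounded functions.

## 3 Conclusion and Future Work

Under polynomial tails of any index, DE-MC$_Z$ attains the error exponent of independent sampling. Our proof uses the unit jumps $\gamma=1$ and does not cover snooker or crossover moves. We do not treat unbounded functions, obtain a rate in total variation, or identify the limiting fluctuations for $\nu\le2$.

## Appendix A. Auxiliary results

Constants $c,C>0$ depend only on the target and the parameters of the algorithm, unless stated otherwise. We write $B(x,r)$ for a closed ball and $B_r=B(0,r)$. Positive multiples of $K$ are *archive times*, and the $K$ steps following one form a *round*. We omit the chain index when possible.

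Let $\mathcal F_t$ be the history, $q_t$ the density of (1.1) at time $t$, and $P_t$ the corresponding kernel. Norms and inner products of functions are those of $L^2(\pi)$, and
$$\mathcal E_t(f)=\langle f,(I-P_t)f\rangle=\frac12\iint(f(x+v)-f(x))^2\min\{\pi(x),\pi(x+v)\}\,q_t(v)\,dv\,dx.$$
Assumption 2.1 gives $\pi(B_R^c)\le CR^{-\nu}$. It also shows that an increment of length $r\langle x\rangle$ is accepted with probability at most $C\min(1,r^{-d-\nu})$.

**Lemma A.1.**

*(a) For $1\le t\le t'$, $P_{t'}=(1-p)P_t+pP'$, where $P'$ is a random walk Metropolis kernel and $p\le C(t'-t)/t$. Hence, given $\mathcal F_t$, the law of the next $l$ steps dominates $1-Cl^2/t$ times the law of the **frozen chain** with kernel $P_t$.*

*(b) $P_t$ is self-adjoint, with spectrum in $[-1/2,1]$.*

*(c) Off the diagonal, $P_t(x,dy)\le C\pi(dy)/\pi(x)$.*

*Proof.* In (a), $p$ is the probability of drawing an entry added after time $t$. Part (c) holds because $q_t\le C$.

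For (b), first draw the pair with replacement. The increment density is then positive definite. Writing $\min\{\pi(x),\pi(y)\}=\int_0^\infty 1_{\pi(x)>u}1_{\pi(y)>u}\,du$ shows that the resulting kernel is positive semidefinite. That kernel equals $(1-1/m)P_t+P''/m$, where $m=|Z_t|\ge3$ and $P''$ is a reversible Markov kernel. Thus $P_t\succeq-1/(m-1)$. ∎

Call a sub-Markov kernel $Q\le P_t$ *admissible* if it is self-adjoint with spectrum in $[-3/4,1]$. Let $(Y_k)$ be the killed chain with kernel $Q$.

**Lemma A.2.** *Let $Q=1_WQ1_W$ be admissible and $|V|\le1$. Suppose $\langle f,(I-Q)f\rangle\ge4\int Vf^2d\pi$ for all $f$ vanishing off $W$. If $Y_0$ has the sub-probability law $h\pi$, supported in $W$, then*
$$\mathbb E\Big[\exp\sum_{k<l}V(Y_{kK});\ Y\text{ alive at }lK\Big]\le e\,\|h\|\,\pi(W)^{1/2}.$$

*Proof.* On $[-3/4,1]$ we have $1-u^K\ge(1-u)/4$. So $\langle f,Q^Kf\rangle\le\int(1-V)f^2d\pi\le\int e^{-V}f^2d\pi$. The self-adjoint operator $M=e^{V/2}Q^Ke^{V/2}$ preserves positivity, so $\|M\|\le1$. The expectation equals $\langle e^{V/2}h,M^le^{-V/2}1_W\rangle$. ∎

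**Lemma A.3.** *Let $Q$ be admissible, $\psi\le1$, $0<r\le1/2$ and $r\|\psi\|_\infty\le1$. Suppose $\langle f,(I-Q)f\rangle\ge4r\int\psi f^2d\pi$ for all $f$, and $Q(x,\{x\})\le1-r$ whenever $\psi(x)>0$. Then, for $0<\beta<1$,*
$$\mathbb P_x\Big(Y\text{ alive at }lK,\ \sum_{k<l}\psi(Y_{kK})\ge\beta l\Big)\le \frac{Cl}{\pi(x)}\,e^{-r\beta l/2}.$$

*Proof.* The terms before the first move sum to at most $\beta l/2$, except with probability $Ce^{-r\beta l/2}$. Fix one of the at most $lK$ possible times of the first move. On that event, Lemma A.1(c) bounds the law at the next multiple of $K$ by $C\pi/\pi(x)$. Apply Lemma A.2 with $V=r\psi$ and Markov's inequality to the remaining terms. ∎

Put $r_j=(3/2)^j$ and define the shells $A_j=\{r_j\le|x|<r_{j+1}\}$ for $j\ge0$. For $\varepsilon\le1/20$, split $A_j$ into at most $C\varepsilon^{-d}$ *$\varepsilon$-cells*, each of diameter at most $\varepsilon r_j$ and volume at least $c(\varepsilon r_j)^d$. Counting the visits to each cell gives a pigeonhole bound.

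> **(P)** At most $C\varepsilon^{-d}M$ archived states $X_t^i\in A_j$ have at most $M$ points of $Z_t$ in $B(X_t^i,\varepsilon|X_t^i|)$.

Let $G_t(\varepsilon,b)$ be the set of $x$ for which $B(x,\varepsilon|x|)$ contains at least a fraction $b$ of $Z_t$.

**Lemma A.4.** *Suppose $B_\rho$, $\rho\ge1$, contains at least a fraction $p$ of $Z_t$. Let $G=G_t(\varepsilon,b)\cap\{\rho/\varepsilon\le|x|<R\}$, with $R\le\infty$. Then*
$$\int_Gf^2d\pi\le\frac C{pb}\mathcal E_t(f)+C\varepsilon^\nu\int_{B_{C\varepsilon R}}f^2d\pi.$$

*Proof.* In each $\varepsilon$-cell $S\subset A_j$ that meets $G$, choose $x_S\in G$. Let $\mu_S$ be the law of the increment conditioned on
$$\gamma=1,\qquad z\in B_\rho,\qquad z'\in B(x_S,\varepsilon|x_S|),\qquad |e|\le1.$$
Then $q_t\ge cpb\,\mu_S$. For $x\in S$ and $v\sim\mu_S$, we have $|x+v|\le C\varepsilon r_j$ and $\pi(x+v)\ge c\pi(x)$.

Integrate $f(x)^2\le2(f(x+v)-f(x))^2+2f(x+v)^2$ against $1_S(x)\pi(dx)\mu_S(dv)$ and sum over $S$. The first terms contribute at most $C\mathcal E_t(f)/(pb)$. The second terms contribute at most
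$$C\varepsilon^{-d}\sum_j r_j^{-d-\nu}\int_{|y|\le C\varepsilon r_j}f(y)^2dy\le C\varepsilon^\nu\int_{B_{C\varepsilon R}}f^2\langle y\rangle^{-d-\nu}dy,$$
because $\varepsilon r_{j+1}\ge1$ in the sum. ∎

Fix $\varepsilon_0\le1/20$ such that $C\varepsilon_0^\nu\le1/5$ and $C\varepsilon_0\le1$ in this lemma.

We use two concentration bounds.

- If adapted variables $\xi_k\in[0,M]$ have conditional means $\mu_k$, then
$$\mathbb P\Big(\sum\mu_k\ge x,\ \sum\xi_k\le x/2\Big)\le e^{-x/(8M)}.\tag{A.1}$$
This follows from the supermartingale $\exp\sum((1-e^{-1})\mu_k-\xi_k)/M$.
- A martingale with increments bounded by $M$ exceeds $x$ while its predictable variation is at most $y$ with probability at most $\exp(-x^2/(2y+2Mx))$ (Freedman, 1975).

Conditional estimates are applied only at times when their $\mathcal F_t$-measurable hypotheses hold. Almost sure statements then follow from the Borel–Cantelli lemma.

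## Appendix B. Proof details for Theorem 2.1

We state four lemmas and deduce the theorem. The lemmas are proved in Appendices C and D.

**Lemma B.1.** *Almost surely, $\max_{z\in Z_n}\log\langle z\rangle=O(\log^2n)$.*

For an integer $\rho$, call $t$ *anchored* if at least half of $Z_t$ lies in $B_\rho$. Let $\Omega_\rho$ be the event that all large $t$ are anchored.

**Lemma B.2.** *$\mathbb P(\Omega_\rho)\to1$ as $\rho\to\infty$.*

**Regeneration.** Fix $\rho$ and one chain. In this construction and its consequences, constants may depend on $\rho$. Choose $j_0$ with $r_{j_0}\ge3\rho/\varepsilon_0$ such that $B_*=B_{r_{j_0}}$ has $\pi(B_*)\ge9/10$. Put $\pi_*=\pi(\cdot\mid B_*)$.

When $t$ is large and at least a quarter of $Z_t$ lies in $B_\rho$, the Gaussian noise gives $q_t\ge c$ on $B_{2r_{j_0}}$. Hence $P_t(x,\cdot)\ge\delta\pi_*$ on $B_*$ for a constant $\delta\in(0,1/4]$, and $P_t(x,\{x\})\le1-c$ everywhere.

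At such times we split the kernel. With probability $\delta1_{B_*}(X_t)$, the state $X_{t+1}$ is an independent draw from $\pi_*$, and $t+1$ is a *regeneration time*. This does not change the law of the algorithm. An *excursion* runs from one regeneration time up to, but excluding, the next.

The residual kernel $Q_t=P_t-\delta1_{B_*}\otimes\pi_*$ is admissible. With $\chi=\delta\pi(B_*)$,
$$\mathcal D_t(f):=\langle f,(I-Q_t)f\rangle=\mathcal E_t(f)+\chi\pi_*(f)^2\ge\delta\int_{B_*}f^2d\pi.\tag{B.1}$$
The inequality uses $\mathcal E_t(f)\ge\chi\operatorname{Var}_{\pi_*}(f)$. Since $\pi(I-Q_t)=\chi\pi_*$,
$$\chi\sum_{k<L}\pi_*Q_t^k=\pi-\pi Q_t^L.\tag{B.2}$$

Suppose that $\int_{B_R}f^2d\pi\le\Gamma\mathcal D_t(f)$ for all $f$, with $\Gamma\ge1$. Then $F_k=Q_t^k1$ satisfies
$$\|F_k\|^2-\|F_{k+1}\|^2\ge\tfrac14\mathcal D_t(F_k)\ge\frac{\|F_k\|^2-\pi(B_R^c)}{4\Gamma}.$$
Therefore
$$\pi(Q_t^k1)\le\|F_{\lfloor k/2\rfloor}\|^2\le e^{-\lfloor k/2\rfloor/(4\Gamma)}+\pi(B_R^c).\tag{B.3}$$

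Also $Q_{t'}-Q_t=P_{t'}-P_t$. So from an anchored time $t$, the split chain can be coupled to its frozen version with conditional separation probability at most $Ck/t$ at step $k$. For an excursion starting at $u$, we freeze the kernel at $u-1$, so that its first state is independent of the frozen kernel.

**Lemma B.3.** *Let $\varepsilon>0$. Almost surely on $\Omega_\rho$, for all large $n$ and all $1\le k\le\sqrt n$, at most $n^{1+\varepsilon}/k$ times $t\in[n,3n]$ have no regeneration in $(t,t+k]$. In particular, the excursion containing time $t$ has length $O(t^{1/2+\varepsilon})$.*

**Lemma B.4.** *Let $0<\varepsilon<1/6$. Almost surely on $\Omega_\rho$, for all large $t$,*
$$\int_{B_R}f^2d\pi\le Ct^{1/2-2\varepsilon}\mathcal D_t(f)\quad\text{for all }f,\qquad R=ct^{(1/2-3\varepsilon)/\nu}.$$

Call $t$ *good* if it is anchored and this inequality holds. At good times, (B.3) gives
$$\pi(Q_t^k1)\le Ct^{-1/2+3\varepsilon}\qquad\text{for }k\ge ct^{1/2-\varepsilon}.\tag{B.4}$$

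*Proof of Theorem 2.1(i).* By Lemma B.2, it suffices to work on $\Omega_\rho$. Assume $|g|\le1$ and $\pi(g)=0$. Take $\varepsilon$ small and put $L=\lfloor n^{1/2-\varepsilon}\rfloor$.

Consider the excursions that start in $[n,2n]$ immediately after a good time. For large $n$, these are all the excursions that start in $[n,2n]$. Let $\ell_k$ be their lengths, and let $S_k$ be the sum of $g$ over the first $\ell_k\wedge L$ states. Write $\mathbb E_k$ for expectation given the past just before the first state is drawn.

By (B.2) and (B.4), the frozen version of $S_k$ has mean $O(n^{-1/2+3\varepsilon})$. The coupling separates during these steps with probability at most $C\mathbb E_k(\ell_k\wedge L)^2/n$. Thus
$$\sum_k|\mathbb E_kS_k|\le Cn^{1/2+3\varepsilon}+\frac{CL}n\mathcal V,\qquad \mathcal V=\sum_k\mathbb E_k(\ell_k\wedge L)^2.$$

Lemma B.3 gives $\sum_k(\ell_k-j)_+\le n^{1+\varepsilon}/j$ for $j\le L$. Summing over $j$ yields $\sum_k(\ell_k\wedge L)^2\le Cn^{1+\varepsilon}\log n$. Since $L^2\le n$, (A.1) gives $\mathcal V\le n^{1+2\varepsilon}$ for all large $n$. Freedman's inequality then bounds every partial sum of $S_k-\mathbb E_kS_k$ by $n^{1/2+2\varepsilon}$.

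The truncation omits $\sum_k(\ell_k-L)_+\le Cn^{1/2+2\varepsilon}$ terms. The two incomplete excursions contribute $O(n^{1/2+\varepsilon})$. Hence
$$\max_{n\le t\le2n}\Big|\sum_{u=n}^tg(X_u)\Big|\le Cn^{1/2+3\varepsilon}.$$
Sum over dyadic $n$ and recall that $\varepsilon$ is arbitrary. ∎

*Proof of Theorem 2.1(ii) and (iii).* Suppose $L\le\sqrt t$ and $t-L$ is anchored. Decompose the frozen chain at its last regeneration. A regeneration at any given time has probability at most $\delta$, so (B.2) gives
$$\mathbb P\big(X_t\in D,\ \text{a regeneration in }(t-L,t]\ \big|\ \mathcal F_{t-L}\big)\le\frac{\pi(D)}{\pi(B_*)}+\frac{CL^2}t.\tag{B.5}$$

Take $L=\lfloor t^{1/2-\varepsilon}\rfloor$ with $\varepsilon<1/10$. Consider an excursion starting after a good time in $[t/2,t]$. The sequence $\pi_*Q^k1$ decreases, so (B.2) and (B.4) give
$$\pi_*Q^L1\le\frac CL\,\pi(Q^{\lfloor L/2\rfloor}1)\le Ct^{-1+4\varepsilon}.$$
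The frozen excursion has mean length at most $1/\chi$. So separation within its first $L$ steps has probability at most $CL/t$. The actual excursion is therefore longer than $L$ with probability at most $Ct^{-1+4\varepsilon}+Ct^{-1/2-\varepsilon}$.

By Lemma B.3, on $\Omega_\rho$ and outside an event of probability $o(1)$, the last regeneration before $t$ lies within $Ct^{1/2+\varepsilon/2}$ steps of $t$. A union bound over its position gives
$$\mathbb P\big(\Omega_\rho,\ \text{no regeneration in }(t-L,t]\big)\to0.$$
Thus, uniformly in $D$,
$$\mathbb P(X_t\in D)\le\pi(D)/\pi(B_*)+\mathbb P(\Omega_\rho^c)+o(1).$$
Letting $\rho\to\infty$ proves (ii).

For (iii), use (B.5) at archive times in $[n,2n]$, with $L=\lfloor n^{1/4}\rfloor$. Apply the Azuma–Hoeffding inequality in each residue class modulo $L$. By Lemma B.3, only $o(n)$ times lack a regeneration in the preceding $L$ steps. So on $\Omega_\rho$, the upper limit of the archive fraction in $D$ is at most $\pi(D)/\pi(B_*)$. Let $\rho\to\infty$, and apply the same bound to $D^c$. ∎

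## Appendix C. Proof of Lemma B.1

We find constants $s>0$ and $C$ with the following property. Let $n\le n'\le(1+s)n$ be large archive times, and put $\rho=\max_{z\in Z_n}\langle z\rangle$ and $\varphi(x)=\langle x\rangle^s$. Then
$$\Phi:=\mathbb E\Big[\sum_i\varphi(X_{n'}^i)\,\Big|\,\mathcal F_n\Big]\le n^C\rho^s.\tag{C.1}$$
By Markov's inequality and the Borel–Cantelli lemma, the radius of the archive then eventually grows by at most a factor $n^{C'}$ between times $n$ and $(1+s)n$. Iterating proves the lemma.

Put $\Lambda=1+(3d+3)/\nu$ and $\kappa=1/(10\Lambda)$. We choose $T$ large, then an integer $m_*$ large, then $s$ small, and finally take $n$ large. In particular,
$$s\le\kappa,\qquad sm_*\le1,\qquad T^{(\Lambda+11)s}\le2.$$
The constants $c,C$ do not depend on $T$, $m_*$ or $s$. Expectations are conditional on $\mathcal F_n$, and $\mathsf E$ denotes any quantity bounded by $n^C\rho^s$. Entries of $Z_n$ are *old*, and later entries are *new*. The new entries make up a fraction at most $Cs$ of the archive.

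**Step 1. Activity.** Define
$$h(r)=\min(r,1/r)^\kappa,\qquad a_t(x)=\int h(|v|/\langle x\rangle)\,q_t(v)\,dv\le1.$$
Multiplying $\langle x\rangle$ by $u^{\pm1}$, with $u\ge1$, changes $a_t(x)$ by a factor at most $u^\kappa$. Also $|a_{t'}-a_t|\le C|t'-t|/n$.

An increment of relative length $r=|v|/\langle x\rangle$ raises $\varphi$ in expectation by at most
$$C\varphi(x)\big((1+r)^s-1\big)\min(1,r^{-d-\nu})\le Cs\,\varphi(x)\min(r,r^{-3/4}).\tag{C.2}$$
Hence $P_t\varphi\le(1+Cs)\varphi$, and all expectations below are finite. Treating $r\le1/2$ and $r>1/2$ separately also gives $P_t(\varphi a_t)\le C\varphi a_t$. So in a round starting at $x$,
$$\mathbb E\big[\text{sum of the positive increments of }\varphi\mid\mathcal F_t\big]\le Cs\,\varphi(x)a_t(x).\tag{C.3}$$

Assume $n'>n$. Let $M_j$ count the points of $Z_{n'-K}$ in $A_j$, with the unit ball added to $A_0$. For $t<n'$ and $x\in A_j$ with $|x|\ge10\rho$, we claim
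$$\frac cn\,|Z_t\cap A_j|\le a_t(x)\le\bar a_j:=\frac Cn\sum_iM_iw(i-j),\qquad w(u)=(3/2)^{-\kappa|u|}+s1_{u\ge0}.\tag{C.4}$$
For the lower bound, take $z\in A_j$, $z'$ old, $\gamma=1$ and $|e|\le1$. For the upper bound, put $\zeta=\max(\langle z\rangle,\langle z'\rangle)$ and average $h$ over the noise.

- If $\zeta\le|x|$, the average is at most $C(\zeta/|x|)^\kappa$.
- If $\zeta>|x|$ and one point has norm at most $\zeta/2$, then $|v|\ge c\zeta$ except with probability $C/\zeta$. The average is at most $C(|x|/\zeta)^\kappa$.
- Otherwise both points are new. A given point is drawn together with a new point with probability at most $Cs/n$.

This proves (C.4). Define
$$\mathcal H=\frac1n\sum_jr_j^sM_j^2,\qquad\mathsf H=\mathbb E\mathcal H.$$
Since $\sum_uw(u)(3/2)^{-su/2}\le C$, Young's convolution inequality gives
$$\sum_jr_j^s\bar a_j^2\le C\mathcal H/n.\tag{C.5}$$

Sums over rounds run over all chains and all rounds in $[n,n']$. Each round starts at an archived state. So (C.4), (C.5) and Cauchy–Schwarz give, for $0\le i\le m_*$,
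$$\sum_{\text{rounds},\ |X_t|\ge n\rho/2}\varphi(X_t)\,a_t(r_{-i}X_t)\le C\sum_{j\ge i}r_j^sM_j\bar a_{j-i}\le C\mathcal H.\tag{C.6}$$
Conversely, the $k$th point added to a shell with $r_j>n\rho$ has activity at least $ck/n$. Thus
$$\mathcal H\le C\sum_{\text{rounds}}\varphi(X_t)a_t(X_t)+\mathsf E.\tag{C.7}$$

**Step 2. Episodes.** Cut each trajectory successively into episodes. Suppose one starts at archive time $t$ and state $x$. Put $R=|x|$ and $a=a_t(x)$.

- If $R\le n\rho$, it is a single *central* round. Central rounds contribute $\mathsf E$ to the total drift of $\varphi$ and to (C.7).
- If $R>n\rho$ and $a\le T^2/\sqrt n$, it is a single *quiet* round.
- Otherwise it is *busy*. Put $l=\lceil T/a\rceil$ and $W=\{R/\lambda<|y|<T^\Lambda R\}$. The episode ends after $l$ rounds, at the end of the round in which the chain leaves $W$, or at time $n'$, whichever comes first.

Here $\lambda$ is a constant chosen so that $\lambda^{-s}(1+Cs)^K\le1-s$ for all small $s$, where $C$ is the constant in $P_t\varphi\le(1+Cs)\varphi$.

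In a busy episode, $l\le2\sqrt n/T$ and $l\le2an/T^3$. For $y\in W$ and times $t'$ in the episode,
$$T^{-1/10}a\le a_t(y)\le T^{1/10}a,\qquad a_{t'}(y)\le2T^{1/10}a.\tag{C.8}$$

Call a busy episode *down* or *up* if it leaves $W$ inward or outward. Call it *truncated* if it reaches $n'$ before $l$ rounds without leaving. Otherwise it completes $l$ rounds in $W$. It is then *sparse* if at least half of its rounds start outside $G_t(\varepsilon_0/3,a/\sqrt T)$, and *dense* if not.

**Step 3. A busy episode is up or dense with probability at most $C/T$.** Freezing the kernel costs $Cl^2/n\le C/T^2$. We next randomize the starting point. Let $S=B(x,T^{-3}R)$. Run a second frozen chain from $x+\xi\sim\pi(\cdot\mid S)$, with the same increments and the same uniform variables for acceptance.

Suppose the chains are at $y\in W$ and $y+\xi$. We compare their acceptance probabilities for an increment $v$.

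- If $|v|\le|y|/2$, the Hessian bound shows that they differ by at most $C|v||\xi|/|y|^2$.
- If $|y+v|\le c_1|y|$, for a small constant $c_1$, both equal one.
- Otherwise the gradient bound shows that they differ by at most $C(|\xi|/|y|)\min\{1,(|y|/|v|)^{d+\nu}\}$.

The decisions thus disagree with probability at most $CT^{-3}a_t(y)$ per step. By (C.8), the offset $\xi$ is preserved up to and including the exit from $W$, except with probability $C/T$.

In an up episode, the second chain crosses the radius $R'=T^\Lambda R/2$. For $|v|=rR'$, the set $\{y:|y|<R'\le|y+v|\}$ has volume at most $CR'^d\min(1,r)$. On this set, $\pi(y+v)\le CR'^{-d-\nu}\min(1,r^{-d-\nu})$. So a stationary chain makes this crossing with probability at most $CR'^{-\nu}T^{1/10}a$ per step. As $\pi(S)\ge cT^{-3d}R^{-\nu}$, the second chain crosses within $lK$ steps with probability at most
$$CT^{3d+11/10-\Lambda\nu}\le C/T.$$

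In a dense episode, the second chain stays in $W'=\{|y|>R/(2\lambda)\}$. It starts at least half of its rounds in $G=G_t(\varepsilon_0,a/\sqrt T)\cap W'$. The old entries form at least half of the archive. So by Lemma A.4, Lemma A.2 applies to $1_{W'}P_t1_{W'}$ with
$$V=caT^{-1/2}(1_G-1/4).$$
The sum of $V$ over the rounds is at least $c\sqrt T$, and $\pi(W')/\pi(S)\le CT^{3d}$. The probability is therefore at most $CT^{3d/2}e^{-c\sqrt T}\le C/T$.

**Step 4. Drift in busy episodes.** After a down exit, the conditional mean of $\varphi$ at the end of the episode is at most $(1-s)\varphi(x)$, by the choice of $\lambda$. Without an exit, the final value is at most $(1+Cs\log T)\varphi(x)$.

For up exits, (C.2) and (C.8) show that increments of relative length above $T^{10}$ contribute a total expected gain of at most $Cs\varphi(x)/T$. Any other exit lands within radius $T^{\Lambda+11}R$. The rest of the round multiplies the mean by at most $(1+Cs)^K$. By Step 3, for large $T$, the expected change of $\varphi$ over the episode is at most
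$$s\varphi(x)\Big(-\tfrac12+C\log T\cdot\mathbb P(\text{sparse or truncated}\mid\mathcal F_t)\Big).\tag{C.9}$$

Give each episode the weight $\varphi(x)$. Let $\mathsf B$ and $\mathsf S$ be the expected total weights of the busy and the sparse episodes. Truncated episodes have expected total weight at most $2\Phi$, since each chain has at most one and it ends in $W$.

Put $\mathsf A=\mathbb E\sum_{\rm quiet}\varphi(X_t)a_t(X_t)$. By (C.8), a busy episode contributes at most $CT^{11/10}\varphi(x)$ to the sum in (C.7). Hence
$$\mathsf H\le C(\mathsf A+T^{11/10}\mathsf B)+\mathsf E.\tag{C.10}$$

A sparse episode has at least $T/(2a)$ rounds that start outside $G_t(\varepsilon_0/3,a/\sqrt T)$. Divide its weight equally among them. If such a round starts at $y\in A_j$, then $a\le T^{1/10}\bar a_j$, so the round receives at most $CT^{-9/10}r_j^s\bar a_j$.

At the time of that round, the number of archive points in $B(y,\varepsilon_0|y|/3)$ is at most
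$$Can/\sqrt T+Nl\le CT^{-4/10}n\bar a_j.$$
By (P), there are at most $CT^{-4/10}n\bar a_j$ such rounds in $A_j$, over all episodes. So (C.5) gives
$$\mathsf S\le CT^{-13/10}\mathsf H.$$
Combining this with (C.9) and (C.10), we can fix $T$ so that the total expected drift in busy episodes is at most
$$s\big(-cT^{-11/10}\mathsf H+C\mathsf A+C\Phi\log T\big)+\mathsf E.\tag{C.11}$$

**Step 5. Drift in quiet rounds.** For $1\le m\le m_*$, put
$$p_m(t)=\frac1n\big|Z_t\cap B(X_t,r_{-m}|X_t|)\big|,\qquad\mathsf P_m=\mathbb E\sum_{\rm quiet}\varphi(X_t)p_m(t).$$
Take $z'$ in this ball, $z$ old, $\gamma=1$ and $|e|\le1$. The proposal has norm at most $1.1\,r_{-m}|X_t|$. It is accepted with probability at least $c$, and it lowers $\varphi$ by at least $csm\,\varphi(X_t)$.

Use the largest admissible $m$ for each $z'$ in the first step of the round. Together with (C.3), this bounds the total expected drift in quiet rounds by
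$$s\Big(C\mathsf A-c\sum_{m=1}^{m_*}\mathsf P_m\Big).\tag{C.12}$$

Fix $m$, and group the quiet rounds of each chain into clusters. A cluster begins at the first unassigned quiet round, say at state $x$. It collects quiet rounds until the first archive time at which the chain is outside $B(x,r_{-m}|x|/3)$, or until $n'$. Give it the weight $\omega=\varphi(x)$, and let $k$ be its number of quiet rounds.

The starting states of these rounds are all archived. The $i$th one has $p_m\ge i/n$. Therefore
$$\mathsf P_m\ge\frac cn\,\mathbb E\sum_{\rm clusters}\omega k^2,\qquad \mathbb E\sum_{\rm clusters}\omega k\ge\frac{c\sqrt n}{T^2}\mathsf A.\tag{C.13}$$

To bound the total weight of the clusters, put $D_t=\min\{1,r_m|X_{t+K}-X_t|/|X_t|\}$. If a cluster ends by an exit, the sum of $D_t$ over the rounds in its time span is at least $c$. These spans are disjoint for each chain.

We have $\min(1,r_mr)\min(1,r^{-d-\nu})\le C\sum_{i=0}^mh(r_ir)$. Apply this to the steps of a round, up to and including the first accepted step of relative length above $1/(2K)$. Before that step, the radius stays within a factor two of $|X_t|$. For $|X_t|\ge n\rho/2$, we obtain
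$$\mathbb E[D_t\mid\mathcal F_t]\le C\sum_{i=0}^ma_t(r_{-i}X_t).$$
A cluster that lasts until $n'$ has weight at most $2\varphi(X_{n'})$. Thus (C.6) gives
$$\mathbb E\sum_{\rm clusters}\omega\le C(m\mathsf H+\Phi).$$
By Cauchy–Schwarz and (C.13),
$$\mathsf P_m\ge\frac{c\,\mathsf A^2}{T^4m(\mathsf H+\Phi)}.\tag{C.14}$$

**Step 6. Conclusion.** Add (C.11) and (C.12), and sum (C.14) over $m$. With constants that now depend on $T$,
$$\Phi\le\mathsf E+s\left(C_T\Phi+C\mathsf A-c_T(\mathsf H+\Phi)-c_T\log m_*\,\frac{\mathsf A^2}{\mathsf H+\Phi}\right).$$
The last two terms sum to at most $-2c_T\sqrt{\log m_*}\,\mathsf A$. Choose $m_*$ so that they absorb $C\mathsf A$. Then choose $s$ with $sC_T\le1/2$. This gives $\Phi\le2\mathsf E$, which is (C.1). ∎

## Appendix D. Proofs of the remaining lemmas for Theorem 2.1

*Proof of Lemma B.2.* Let $n$ run through the numbers $K2^k$, and put $\eta=n^{-1/(200d)}$. Let $\rho_n$ be the least $\rho\ge1$ such that $B_\rho$ contains at least a fraction $\eta^{3d}$ of $Z_n$. For $t\in[n,2n]$, put $G_t=G_t(\eta^2,\eta^{3d})$ and $B'=B_{(1+C\eta)\rho_n}$.

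Lemma A.4, with $\varepsilon=\eta$, controls the part of $G_t$ where $|x|\ge\rho_n/\eta$. For $\rho_n<|x|<\rho_n/\eta$, repeat its proof with $\eta^2$-cells and $|e|\le\eta$. Now $q_t\ge c\eta^{7d}\mu_S$, and the proposals land in $B'$. The terms involving $f(x+v)^2$ sum to at most $C\eta^{-2d}\int_{B'}f^2d\pi$. Hence
$$\mathcal E_t(f)\ge c\eta^{7d}\int\psi f^2d\pi,\qquad\psi=1_{G_t\setminus B_{\rho_n}}-C\eta^\nu-C\eta^{-2d}1_{B'}.\tag{D.1}$$
By Lemma A.4, the same inequality holds for
$$\psi=1_{G_t\cap\{|x|\ge\rho_n/\varepsilon_0\}}-1/5.\tag{D.2}$$
Outside $B_{\rho_n}$, the chain moves with probability at least $c\eta^{6d}$, by drawing both entries from $B_{\rho_n}$. So Lemma A.3 applies to either function with $r=\eta^{8d}=n^{-1/25}$.

Cut $[n,2n]$ into blocks of $l=\lfloor n^{1/4}\rfloor$ rounds, and define $\psi$ at the start of each block. By Lemma B.1, all blocks eventually start within radius $\exp(\log^3n)$. For such a block, Lemmas A.1 and A.3 show that the average of $\psi$ over its archive times exceeds $n^{-1/10}$ with probability at most $Cn^{-1/2}$.

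Markov's inequality and the Borel–Cantelli lemma show that eventually this happens in at most a fraction $n^{-1/4}$ of the blocks. Since $\psi\le1$, its overall average is at most $o(1)$.

At an archived state outside $G_t\cup B_1$, the $\eta^2$-neighbourhood used to define $G_t$ contains at most $C\eta^{3d}n+Nl\le C\eta^{3d}n$ current archive points. By (P) and Lemma B.1, the number of such states is $O(\eta^dn\log^2n)=o(n)$.

Thus (D.1) forces a fraction at least $c\eta^{2d}$ of the states archived in $[n,2n]$ to lie in $B'$. It follows that $\rho_{2n}\le(1+C\eta)\rho_n$ for large $n$. The numbers $\eta$ are summable, so $\bar\rho=\sup_n\rho_n<\infty$.

By (D.2), at most a fraction $1/5+o(1)$ of the states archived in each dyadic interval lie outside $B_{\bar\rho/\varepsilon_0}$. At an arbitrary time, the fraction of the archive outside this ball is then at most $2/5+o(1)$. So almost surely $\Omega_\rho$ occurs for some $\rho$. ∎

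*Proof of Lemma B.3.* Take $n^\varepsilon\le l\le n^{1/2-\varepsilon}$ and $b=n^{\varepsilon/2}/l$. Cut $[n,4n]$ into blocks of $l$ rounds. Call a block starting at $t$ *thin* if at least half of its rounds start outside $G_t(\varepsilon_0,b)\cup B_*$.

Since $l\le bn$, (P) and Lemma B.1 bound the total length of the thin blocks by $O(bn\log^2n)$. At anchored times, Lemma A.4 and (B.1) give
$$\mathcal D_t(f)\ge cb\int\big(1_{G_t(\varepsilon_0,b)\cup B_*}-\tfrac14\big)f^2d\pi.$$
Apply Lemma A.3 to $Q_t$, with $\beta=1/4$. For a block starting within radius $\exp(\log^3n)$, the conditional probability of being neither thin nor regenerating is at most
$$Cl^2/n+\exp(-cn^{\varepsilon/2}+C\log^3n)\le Cn^{-2\varepsilon}.$$

Let $J=\lceil3/\varepsilon\rceil$. The probability that this occurs in $J$ given consecutive blocks is $O(n^{-6})$. Take a union bound over $l$ and the positions. Eventually, every window of $(J+1)lK$ steps without a regeneration contains a thin block. There are therefore $O(n^{1+\varepsilon/2}\log^2n/l)$ such windows.

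This gives the bound $n^{1+2\varepsilon}/k$ for $Cn^\varepsilon\le k\le n^{1/2-\varepsilon}$. The same bound is trivial for smaller $k$. For $k\le\sqrt n$, monotonicity gives $n^{1+3\varepsilon}/k$. Replace $\varepsilon$ by $\varepsilon/3$. ∎

*Proof of Lemma B.4.* Say that $\Pi(j)$ holds at time $t$ if
$$\int_{B_{r_j}}f^2d\pi\le C_1t^{1/2-2\varepsilon}\mathcal D_t(f)\quad\text{for all }f.$$
Here $C_1$ is a large constant. By (B.1), $\Pi(j_0)$ holds at all large anchored times. Let $j\ge j_0$.

**From occupation to the next shell.** Suppose each $\varepsilon_0$-cell in $A_0,\dots,A_{j-1}$ contains at least $n^{1/2+2\varepsilon}$ points of $Z_n$. Let $t\in[n,2n]$ be anchored. Apply Lemma A.4 with $R=r_j$, use (B.1), and absorb the last term. This gives
$$\int_{B_{r_j}}f^2d\pi\le Cn^{1/2-2\varepsilon}\mathcal D_t(f).$$
For a cell $S\subset A_j$, choose $x_S\in S$. Repeat the proof of Lemma A.4, drawing $z'$ from the cell that contains $x_S/2$. That cell lies in $A_{j-2}\cup A_{j-1}$, and the proposals land in $B_{r_j}$. Hence
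$$\int_{A_j}f^2d\pi\le Cn^{1/2-2\varepsilon}\mathcal E_t(f)+C\int_{B_{r_j}}f^2d\pi.$$
So $\Pi(j+1)$ holds at $t$, with $C_1$ independent of $j$.

**From the inequality to occupation.** Fix $\zeta\in(0,1/2)$ with $(1+\zeta)^{1/(2\nu)}<3/2$, and put $n'=\lceil(1+\zeta)n\rceil$. Suppose $\Pi(j)$ holds throughout $[n,n']$, with $R=r_j\le n^{(1/2-3\varepsilon)/\nu}$. Put $L=\lfloor n^{1/2-\varepsilon}\rfloor$ and $\Gamma=Cn^{1/2-2\varepsilon}$.

Let $P$ be a frozen kernel from this interval, with Dirichlet form $\mathcal E$. Applying $\Pi(j)$ to $f-\pi_*(f)$ gives
$$\inf_u\int_{B_R}(f-u)^2d\pi\le\Gamma\mathcal E(f).\tag{D.3}$$
The functions $H_k=P^k(1_{B_*}-\pi(B_*))$ have mean zero and satisfy $|H_k|\le1$. By Lemma A.1(b) and (D.3),
$$\|H_k\|^2-\|H_{k+1}\|^2\ge\tfrac12\mathcal E(H_k)\ge\frac{\|H_k\|^2-4\pi(B_R^c)}{2\Gamma}.$$
Thus $\|H_{\lfloor L/2\rfloor}\|^2\le CR^{-\nu}$. Since $\mathcal E(H_k)$ is nonincreasing, we get $\mathcal E(H_k)\le CR^{-\nu}/L$ for $k\ge L$.

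The $\pi$-average of $H_k$ on $B_R$ is at most $1/9$ in absolute value. Every cell $S\subset B_R$ has $\pi(S)\ge cR^{-\nu}$. So (D.3) and Cauchy–Schwarz give
$$\Big|\int_SH_k\,d\pi\Big|\le\big(\tfrac19+Cn^{-\varepsilon/2}\big)\pi(S).$$
By reversibility, $\pi_*P^k(S)\ge\pi(S)/2$ for $k\ge L$.

Start a trial at a regeneration time $u$, and count the archive times in $[u+L,u+2L]$ at which the chain is in $S$. The count is at most $L+1$. By the domination in Lemma A.1(a), its conditional mean is at least $cL\pi(S)$.

Start the next trial at the first regeneration after $u+2L$. Lemma B.3 ensures that at least $cn/L$ trials fit in $[n,n']$. By (A.1), outside an event of probability $\exp(-cn^{4\varepsilon})$, the archive gains at least
$$cn\pi(S)\ge cn^{1/2+3\varepsilon}\ge(n')^{1/2+2\varepsilon}$$
points in $S$. These error probabilities are summable over $n$, $j$ and $S$.

**Iteration.** Consider the successive stages $[n,n']$. Eventually, whenever $\Pi(j)$ holds throughout a stage and $r_j\le n^{(1/2-3\varepsilon)/\nu}$, the property $\Pi(j+1)$ holds throughout the next stage. Each stage can multiply the radius by $3/2$, while the cap on the radius grows by a smaller factor. Starting from $j_0$, the radius therefore reaches the cap and stays within a constant factor of it. ∎

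## Appendix E. Proof of Theorem 2.2

Assume $\pi(g)=0$. Choose $\rho$ with $\pi(B_\rho)>1/2$. By Theorem 2.1(iii), $\mathbb P(\Omega_\rho)=1$, and the empirical measure of the archive converges weakly to $\pi$. The Gaussian noise and Scheffé's lemma then give $\|q_t-q_\infty\|_{L^1(dv)}\to0$ almost surely.

**Moments of frozen excursions.** At anchored times, $q_t\ge c$ on $B_2$. Inserting an intermediate point uniform in $B(y,1)$ gives
$$\int(f(y+w)-f(y))^2\pi(dy)\le C\mathcal E_t(f)\qquad(|w|\le1).$$
For an $\varepsilon_0$-cell $S\subset A_j$ with $j\ge j_0$, choose $x_S\in S$. Split the translation by $-x_S$ into $\lceil|x_S|\rceil$ equal steps. Along the path from $x\in S$, the density is at least $c\pi(x)$. So
$$\int_S(f(x-x_S)-f(x))^2\pi(dx)\le Cr_j^2\,\mathcal E_t(f).$$
Bound the terms $f(x-x_S)^2$ as in Lemma A.4 and use (B.1). For $R=r_j$ with $j\ge j_0$, this yields
$$\int_{B_R}f^2d\pi\le CR^2\mathcal D_t(f).$$

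Take $R^2\asymp k/\log^2k$ in (B.3). Since $\nu>2$, there is $\eta>0$ such that, uniformly over anchored times,
$$\pi(Q_t^k1)\le Ck^{-1-\eta},\qquad\pi_*Q_t^k1\le Ck^{-2-\eta}.\tag{E.1}$$
The second bound follows from (B.2) and monotonicity. Both also hold for $P_\infty$.

**Separated excursions.** Couple each actual excursion maximally, step by step, with a frozen one. After a separation, complete the frozen excursion with independent randomness. For the finitely many excursions not preceded by an anchored time, use a frozen excursion of $P_\infty$.

By (E.1), an excursion starting at $t$ separates with probability at most $C\sum_kk^{-1-\eta}/t\le C/t$. So $O_{\mathbb P}(\log n)$ excursions separate by time $n$.

We show that these excursions are short. Fix a small $\theta>0$. Each of the following events has probability $O(t^{-1-c})$.

- Separation occurs after step $t^\theta$. This follows from (E.1).
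- Separation occurs earlier, from a state outside $B_{t^{3\theta/\nu}}$. Here we use $\pi_*Q^k\le C\pi$.
- Separation occurs earlier, from inside that ball, and the next state is outside $B_{t^{3\theta/\nu+3\theta}}$. Here we use $(Q_{t'}-Q_t)_+\le pP'$ from Lemma A.1(a), and the bound on acceptance probabilities.

Otherwise, freeze the kernel again at the state $y$ just after separation. Decompose at the first move, using Lemma A.1(c) and $Q(y,\{y\})\le1-c$. By (E.1), the probability of no regeneration in the next $t^{1/3}$ steps is at most $C\langle y\rangle^{d+\nu}t^{-1/3}$. This is at most $t^{-1/4}$ when $\theta$ is small.

Thus an excursion starting at $t$ both separates and has length above $2t^{1/3}$ with probability $O(t^{-1-c})$. Almost surely, this happens only finitely often.

By (E.1), with probability tending to one, the first $n$ frozen excursions all have length at most $n^{1/2-c}$. Replacing actual excursions by frozen ones therefore changes both the sum of $g$ and the elapsed time by $o_{\mathbb P}(\sqrt n)$. The incomplete last excursion is also $o_{\mathbb P}(\sqrt n)$.

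**The martingale.** Let $S_k^\circ$ be the sum of $g$ over the $k$th frozen excursion, and include earlier frozen excursions in the filtration. By (B.2) and (E.1), $S_k^\circ$ has conditional mean zero, and the length of the excursion has conditional mean $1/\chi$. Both have uniformly bounded conditional moments of order $2+\eta/2$.

Since $q_t\to q_\infty$, the conditional variances converge almost surely to $\mathbb E_\infty(S^\circ)^2$, the value for $P_\infty$. The number of excursions by time $n$, divided by $n$, converges in probability to $\chi$.

For martingale differences with convergent conditional variances and bounded moments of order above two, the rescaled partial sums converge to Brownian motion (Hall and Heyde, 1980, Chapter 4). We obtain the limit $N(0,\chi\,\mathbb E_\infty(S^\circ)^2)$. The same argument applied to the fixed kernel $P_\infty$ identifies this variance as $\sigma_\infty^2(g)$. ∎
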